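\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HT}{\mathrm{HT}}

\begin{document}

\title{\bf\large Ratio imputation under nonignorable nonresponse:\\ a known total identifies the totals of its details}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Surveys often obtain a total from every unit but only part of its breakdown into $T$ detail items. The usual imputation methods assume that the details are missing at random. We instead let each detail be withheld with a probability that is an unknown function of its own value and the total. We prove that all detail totals are identified as soon as every pair of details is sometimes reported together. No external instrument, completeness condition, parametric model or complete record is needed. More generally, joint reporting of $k+1$ details identifies all moments of degree at most $k$, and this degree is sharp. Under bounded variation conditions, a linear program estimates the detail shares with error of order $(T/n)^{1/2}$, where $n$ is the effective sample size. This finite-sample bound holds for every size distribution and sampling fraction. Under independent sampling, a split-sample version is asymptotically normal after studentization, even when the response probabilities are not identified. In contrast, exponentially many records in $T$ can be needed to estimate the distribution of a detail, or to estimate a total when response may depend on one other detail.
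\end{abstract}
\noindent{\it Keywords:} Missing not at random, Compositional data, Self-censoring, Identification.

\section{Introduction}

A business questionnaire typically asks for total expenses and then for the parts spent on payroll, software, depreciation and so on. The total can usually be checked against administrative records or replaced by them. The details cannot, and many of them are left blank. A statistical agency must nevertheless publish an estimated total for each detail.

The common remedy is a hot deck \citep{andridge2010}. In nearest neighbor ratio imputation (NNRI), the recipient's total is divided in the proportions reported by a complete respondent of similar size. Building on \citet{chen2001} and \citet{yang2020}, \citet{gao2022} gave a normal limit and variance estimators for NNRI and applied them to the Service Annual Survey. Their theory treats a partial breakdown as wholly missing and assumes that response is independent of the details given the total. They name non-random response as a topic for further study.

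The assumption is a serious one for these data. A firm that spends heavily on software is likely to keep an account for it, while a firm of the same size that spends little may be unable to answer. Whether a detail is reported then depends on its own value, which is called self-censoring. The complete respondents have the wrong composition, and matching on size does not correct it.

Self-censoring prevents nonparametric identification in general \citep{nabi2020}. Existing approaches exclude it \citep{sadinle2017,malinsky2022}, use known population margins \citep{sadinle2019}, or use an instrument or shadow variable \citep{chang2008,dh2010,wang2014}. Parametric structure also helps. \citet{mohan2018} and \citet{sportisse2020} recover means from linear models, and \citet{bhatt2025} learn a Gaussian law from jointly observed pairs. Two papers are closest to ours. \citet{liY2023} identify a multivariate self-censoring model under a completeness condition on the complete cases, and estimate it through parametric working models. \citet{liW2023} show that, given a shadow variable, a mean can be estimated without identifying the whole law, provided that a certain integral equation has a solution.

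The known total offers a different route. When exactly one detail is blank, subtraction recovers it; this is deductive imputation \citep{dewaal2011}. Such records reveal which values go unreported. However, if details are withheld independently, the proportion of records with at most one blank decreases exponentially in the number of details. Under a split questionnaire it can be zero. Our main finding is that these records are not needed for totals.

We prove four results. First, pairs of reported details identify every detail total, and we determine exactly which expectations of continuous functions of one share are identified when $k+1$ details can be reported together. Second, we construct an estimator whose error is of root-$n$ order and polynomial in the number of details. It uses no parametric model and permits true zeros and arbitrarily skewed sizes. Third, we obtain normal confidence intervals from a simple variance estimator. Fourth, we show that exponentially many records can be necessary if the total is replaced by a distribution function, or if response may depend on one additional detail. To our knowledge, these are the first nonparametric results in which additivity corrects for nonignorable nonresponse.

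Section \ref{sec:basic} states the model, the identification theorem and the estimator. Section \ref{sec:var} treats variance estimation, Section \ref{sec:lower} gives the lower bounds, and Section \ref{sec:conc} discusses limitations. All proofs are in the Supporting Information.

\section{Basic Setup}\label{sec:basic}

\subsection{Notation and assumptions}

A unit has nonnegative details $y=(y_1,\ldots,y_T)$, $T\ge2$, and an always observed total $x=\sum_t y_t>0$. Write $r_t=y_t/x$ for the shares and $R_t(x)=E(r_t\mid x)$ for the ratio functions under the superpopulation law. Then
\begin{equation}\label{eq:add}
\sum_{t=1}^T\{r_t-R_t(x)\}=0 .
\end{equation}
Let $\delta_t=1$ if $y_t$ is reported and $\delta_t=0$ otherwise. We observe $O=(x,\delta,\delta_1y_1,\ldots,\delta_Ty_T)$, so a reported zero is distinguished from a blank. For $A\subset\{1,\ldots,T\}$, put $y_A=(y_t)_{t\in A}$ and $\delta_A=\prod_{t\in A}\delta_t$. Fix $1\le k\le T-1$.

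\begin{assumption}[Self-censoring with overlap of order $k$]\label{as:resp}
There are positive functions $\pi_t(x,y_t)$ and $c_A(x)$, with $c_{\{t\}}=1$, such that
\[
P(\delta_A=1\mid x,y)=c_A(x)\prod_{t\in A}\pi_t(x,y_t)\qquad\text{whenever }1\le|A|\le k+1 .
\]
\end{assumption}

Let $\mathcal M_k$ be the set of laws satisfying Assumption \ref{as:resp}. All the functions in it are unknown, and the law of $y$ is unrestricted. The largest model, $\mathcal M_1$, is the only one needed for estimation. It says that
\[
P(\delta_t=1\mid x,y)=\pi_t(x,y_t),\qquad
P(\delta_s=\delta_t=1\mid x,y)=c_{st}(x)\,\pi_s(x,y_s)\,\pi_t(x,y_t).
\]
Thus the indicators may be strongly associated, provided that $c_{st}$ depends only on the total.

\begin{example}\label{ex:main}
Suppose that a unit attends to a random set $J$ of details, independent of $y$ given $x$, with $P(A\subset J\mid x)>0$ for $|A|\le k+1$. Given $(x,y,J)$, it reports the details $t\in J$ independently with probabilities $q_t(x,y_t)>0$. Assumption \ref{as:resp} then holds. If $J$ is either empty or everything and $q_t=1$, this is the response model of \citet{gao2022}. If $J$ is always everything, it is the self-masking model of \citet{brown1990}. If $J$ is a random pair, it is a split questionnaire in which no unit reports more than two details.
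\end{example}

Estimation at the root-$n$ rate requires some regularity. Put $v_t=(x,y_t,r_t)$. Let $\G$ consist of all pointwise limits of sequences of finite sums
\[
v\mapsto\sum_j\alpha_j1(v\ge u_j),\qquad u_j\in[0,\infty)^3,\quad\sum_j|\alpha_j|\le1,
\]
where $\ge$ is coordinatewise. Let $\G_0\subset\G$ be defined in the same way from the indicators $1(x\ge u)$. Both classes are convex, symmetric, bounded by one and closed under multiplication. A multiple of $\G$ contains any given function of bounded variation in one of $x$, $y_t$ or $r_t$, and any given finite sum of products of such functions.

\begin{assumption}[Bounded variation]\label{as:bv}
There is $M\ge1$ such that, for all $s\ne t$, (i) $1/\pi_t\in M\G$, $1/(c_{st}\pi_s)\in M\G$ and $c_{st}\in M\G_0$; (ii) $R_s\in M_s\G_0$ for constants $M_s\ge0$ with $\sum_sM_s\le M$.
\end{assumption}

Here $c_{st}\pi_s$ is the probability of reporting $s$ given that $t$ is reported. Under self-masking, part (i) holds with $M=2/\epsilon$ if each $\pi_t\ge\epsilon$ is monotone in the amount $y_t$ or in the share $r_t$. Part (ii) holds for Lipschitz ratio functions on a compact interval, as assumed by \citet{gao2022}. It also allows jumps and unbounded sizes. No density is assumed for $x$ or $y$.

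Consider now a population of $N$ units with detail totals $Y_t=\sum_{i=1}^Ny_{it}$, and a sample $S$ of size $n$ with weights $w_i>0$. Full response would give the Horvitz--Thompson estimator $\widehat Y_t^{\HT}=\sum_{i\in S}w_iy_{it}$.

\begin{assumption}[Sampling design]\label{as:design}
Given $\mathcal X=\{(i,w_i,x_i):i\in S\}$, the pairs $(y_i,\delta_i)$, $i\in S$, are independent, and each has the superpopulation law given $x=x_i$.
\end{assumption}

Assumption \ref{as:design} holds for a population of independent units under any design that depends only on their sizes. This includes size-stratified designs with certainty strata.

\subsection{Identification}

The role of the total can be seen by conditioning on $x$. Weighting the reporters of detail $t$ by $h(y_t)$ leaves a selection factor $a=h\pi_t$. We cannot tell whether $a$ is constant. We can, however, compare the law of $y_s$ among all reporters of $s$ with its weighted law among those who also report $t$. These laws agree exactly when $E(a\mid y_s)$ is constant. If they agree for every $s\ne t$, then
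\begin{equation}\label{eq:cov}
\cov(a,y_t)=-\sum_{s\ne t}\cov(a,y_s)=0 .
\end{equation}
Hence any weights that pass these comparisons give the correct mean of $y_t$, even if they are far from the true inverse probabilities.

We call a parameter identified in $\mathcal M_k$ if it takes the same value at any two laws in $\mathcal M_k$ that induce the same law of $O$.

\begin{theorem}\label{th:id}
(i) For every polynomial $Q$ of degree at most $k$, $E\{Q(y)\mid x\}$ is identified in $\mathcal M_k$. In particular, $R_1,\ldots,R_T$ are identified in $\mathcal M_1$. The whole law of $y$ is identified in $\mathcal M_{T-1}$.

(ii) Let $T\ge k+3$ and let $\varphi$ be continuous on $[0,1]$. Then $E\varphi(r_1)$ is identified in $\mathcal M_k$ if and only if $\varphi$ is a polynomial of degree at most $k$.
\end{theorem}

Theorem \ref{th:id} does not use Assumption \ref{as:bv}. For $T\ge4$, pairs identify the mean of a share and no nonlinear parameter of the form in (ii). Triples also identify variances and covariances. The known total is essential. For independent, self-masked details with no total available, the unreported values could have any law supported on the values that are reported.

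\subsection{Cross-item ratio imputation estimator}\label{sec:est}

Fix a target detail $t$. Let $\theta=(h,(\gamma_s)_{s\ne t})$ and $\eta=(b,(f_s)_{s\ne t})$, where $h$ is a function of $v_t$, $f_s$ is a function of $v_s$, and $b$ and $\gamma_s$ are functions of $x$. Define the pseudo-ratio
\begin{equation}\label{eq:psi}
\psi(\theta,\eta)=b+\delta_th\,(r_t-b)+\sum_{s\ne t}\delta_s(\delta_th-\gamma_s)f_s .
\end{equation}
It can be computed from $O$ under every response pattern. The first two terms have the augmented weighting form of \citet{rrz1994}, which is also the form of the linearized NNRI estimator. The last term uses the other reported details. The reference values $\theta^0$ and $\eta^0$ are
\[
h^0=\frac1{\pi_t},\qquad\gamma_s^0=c_{st},\qquad b^0=R_t,\qquad f_s^0=\frac{r_s-R_s}{c_{st}\pi_s}.
\]
In the all-or-nothing model of Example \ref{ex:main}, the last term of (\ref{eq:psi}) vanishes at $\theta^0$.

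Choose $K\ge2M^2$. Let $\Theta$ be the set of $\theta$ with $h\in K\G$ and $\gamma_s\in K\G_0$. Let $H$ be the set of $\eta$ with $b\in K\G_0$ and
\[
f_s=r_sg_s+\lambda_s\tilde g_s,\qquad g_s\in K\G,\quad\tilde g_s\in\G,\quad\lambda_s\ge0,\quad\sum_{s\ne t}\lambda_s\le K .
\]
Both sets are convex and symmetric. Assumption \ref{as:bv} gives $\theta^0\in\Theta/2$ and $\eta^0\in H/2$. The estimator rests on the following two identities.

\begin{lemma}\label{lem:dr}
Under Assumption \ref{as:resp} with $k=1$ and Assumption \ref{as:bv}, for all $\theta\in\Theta$ and $\eta\in H$,
\[
E\{\psi(\theta^0,\eta)\mid x,y\}=r_t,\qquad E\{\psi(\theta,\eta^0)\mid x\}=R_t(x).
\]
\end{lemma}

The second identity is a consequence of additivity. Under self-masking it has an interpretation in the terms of \citet{liW2023}. The other partly reported details form a shadow variable for $y_t$, and $x-\sum_{s\ne t}\delta_sy_s/\pi_s$ solves the integral equation whose solvability they assume. For general $c_{st}$ the shadow variable condition fails, but Lemma \ref{lem:dr} still holds.

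We define the cross-item ratio imputation estimator by
\begin{equation}\label{eq:est}
\widehat Y_t=\min_{\theta\in\Theta}\ \max_{\eta\in H}\ \sum_{i\in S}w_ix_i\,\psi_i(\theta,\eta).
\end{equation}
By Lemma \ref{lem:dr}, either player in this game can hold the expected payoff at the correct total. The value is therefore accurate whether or not the optimizers are. The value of a game has been used similarly in reinforcement learning \citep{jiang2020}.

On the sample, the indicators $1(v\ge u)$ give at most $(n+1)^3$ distinct vectors, so $\Theta$ and $H$ reduce to polytopes. Since $\psi$ is affine in each argument, (\ref{eq:est}) has a saddle point. It is computed by a linear program of size polynomial in $n$ and $T$.

\begin{theorem}\label{th:rate}
Suppose that Assumption \ref{as:resp} with $k=1$ and Assumptions \ref{as:bv}--\ref{as:design} hold, and put
\[
\sigma=\Big(\sum_{i\in S}w_i^2x_i^2\Big)^{1/2},\qquad
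\Lambda=\sum_{s=1}^T\Big\{\sum_{i\in S}w_i^2E(y_{is}^2\mid x_i)\Big\}^{1/2}\le T^{1/2}\sigma .
\]
There is a universal constant $C$ such that, for all $n$, $T$ and $\alpha\in(0,1)$, with probability at least $1-\alpha$ given $\mathcal X$,
\begin{equation}\label{eq:rate}
\max_{1\le t\le T}\big|\widehat Y_t-\widehat Y_t^{\HT}\big|\le CK^2\big[\Lambda+\sigma\{\log(2T/\alpha)\}^{1/2}\big].
\end{equation}
\end{theorem}

Let $n_{\rm eff}=(\sum_Sw_ix_i)^2/\sigma^2$. Dividing (\ref{eq:rate}) by $\sum_Sw_ix_i$ shows that nonresponse adds an error of order at most $K^2(T/n_{\rm eff})^{1/2}$ to the estimated shares. If $E(r_s^2\mid x)=O(T^{-2})$ uniformly, then $T$ can be replaced by $\log T$. For fixed $T$ and $K$, the bound is of order $\sigma$, the order of the imputation error of NNRI under missingness at random. In particular, if $\max_iw_i=O(N/n)$ and $\sum_Sx_i^2=O_p(n)$, then $\widehat Y_t/N$ is root-$n$ consistent for $Y_t/N$ whenever $\widehat Y_t^{\HT}/N$ is.

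The estimates can be turned into a completed data file. Among all nonnegative completions that preserve the reported details and the unit totals, choose one whose weighted column totals are closest to $(\widehat Y_t)_t$ in maximum norm. The true data are one such completion, so the chosen file satisfies (\ref{eq:rate}) with $2C$ in place of $C$.

\section{Variance Estimation}\label{sec:var}

The usual linearization argument requires the fitted nuisance functions to converge. Here $\pi_t$ need not be identified, and a saddle point of (\ref{eq:est}) need not have a limit. Related problems have been treated by selecting a particular solution and imposing rate conditions \citep{liW2023,bennett2022}. We instead show that every sample saddle point has negligible bias, and then evaluate it on separate units. The compactness argument is in the spirit of \citet{shapiro2008} and \citet{hirshberg2021}.

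In this section $T$ and $K$ are fixed, the sampled units are independent and identically distributed, and $w_i=w(x_i)$ for a fixed positive function $w$. The target is $\mu_t=E(wy_t)$. Simple random sampling from a population of independent and identically distributed units corresponds to $w=1$.

Compute a saddle point $(\widehat\theta,\widehat\eta)$ of (\ref{eq:est}) from the first $m$ units by any measurable rule. The linear program returns finite combinations of indicators, which can be evaluated at new units. For $i>m$, form the pseudo-observations $\tilde y_i=w_ix_i\psi_i(\widehat\theta,\widehat\eta)$, and set
\[
\widehat\mu_t=\frac1{n-m}\sum_{i=m+1}^n\tilde y_i,\qquad
\widehat V=\frac1{n-m}\sum_{i=m+1}^n(\tilde y_i-\widehat\mu_t)^2 .
\]

\begin{theorem}\label{th:clt}
Suppose that Assumption \ref{as:resp} with $k=1$ and Assumption \ref{as:bv} hold, that $E(w^2x^2)<\infty$ and $\var(wy_t)>0$, and that $m/n\to p\in(0,1)$.

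(i) We have $\var(wy_t)-o_p(1)\le\widehat V=O_p(1)$, and
\[
\{(n-m)/\widehat V\}^{1/2}(\widehat\mu_t-\mu_t)\to\mathcal N(0,1)\quad\text{in distribution.}
\]

(ii) Let $w=1$ and let the sample be a simple random sample from $N$ independent and identically distributed units, with $n/N\to\rho\in[0,1]$. Let $z$ be the upper $\alpha/2$ quantile of $\mathcal N(0,1)$. The interval $\widehat\mu_t\pm z\{\widehat V/(n-m)\}^{1/2}$ covers $Y_t/N$ with asymptotic probability at least
\[
1-\alpha-\frac{p(1-p)\rho^2}{\min(4,z^2)} .
\]
\end{theorem}

The fitting fraction $p$ may be any positive constant below one. For a 95\% interval with $p=0.2$ and $\rho=0.3$, about the sampling fraction in the simulations of \citet{gao2022}, the possible coverage loss in (ii) is less than $0.004$.

\section{Lower Bounds}\label{sec:lower}

When details are withheld independently, complete and deducible records occur with positive probability. They identify the whole law, even if response depends on all the details. The next theorem shows that this identification can be of little use at realistic sample sizes.

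\begin{theorem}\label{th:lower}
Consider laws under which $\delta_1,\ldots,\delta_T$ are independent given $(x,y)$, with positive response probabilities $\pi_t(x,y)$ that may depend on every detail.

(i) The law of $y$ is identified in this class.

For every $T\ge5$, the class contains each of the following pairs of laws. In each pair, $x=1$, all $\pi_t$ lie in $[1/6,3/4]$, and the two laws of $O$ are within $2^{4-T}$ in total variation.

(ii) Two self-masking laws, both satisfying Assumption \ref{as:bv} with $M=6$, under which $P(y_1=0)$ equals $1/3$ and $2/3$.

(iii) Two laws under which each $\pi_t$ depends on at most one detail other than $y_t$, and whose values of $E(y_1)$ differ by $1/36$.

Consequently, in (ii) and (iii), any estimator based on $n\le2^{T-5}$ independent records errs by at least half the stated difference, with probability at least $1/4$ under one of the two laws.
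\end{theorem}

Theorem \ref{th:rate} applies to both laws in (ii). Within one model, therefore, the totals can be estimated to a fixed accuracy from $O(T)$ records, while the proportion of true zeros requires at least order $2^T$. The two laws also have $\pi_1(1,0)=1/2$ and $1/4$, so the response probabilities are just as hard to estimate. This is why (\ref{eq:est}) is designed not to rely on estimating them. Part (iii) shows that Theorem \ref{th:rate} cannot be extended to all mechanisms that involve one more detail.

\section{Concluding remarks}\label{sec:conc}

Additivity is usually treated as an edit that imputed values must pass. It also carries information about the response mechanism. Under self-censoring, that information determines the detail totals and allows them to be estimated at the usual rate. It lies in the partly completed forms, which should therefore be retained with blanks and zeros coded separately.

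Several limitations remain. Assumption \ref{as:resp} does not cover a unit that refuses the entire breakdown because of its composition. The estimator needs an upper bound $K$, and we do not claim that it is efficient or that the factor $T^{1/2}$ is optimal. Theorem \ref{th:rate} is uniform over the model and covers general size-based designs, whereas Theorem \ref{th:clt} is pointwise and assumes independent sampling. Exact asymptotic coverage under general designs with large sampling fractions is open. Finally, our results are theoretical, and the numerical performance of the estimator has not been studied.

\newpage
\begin{center}
\textbf{\large Supporting Information}
\end{center}
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{lemma}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thelemma}{S.\arabic{lemma}}

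\section{Proof of Theorem \ref{th:id}}

\paragraph{Part (i).}
Let $P,P'\in\mathcal M_k$ induce the same law of $O$. They give $x$ the same law, and for almost every $x$ their conditional laws of $O$ agree. Fix such an $x$ and suppress it. Let $P_A$ denote the law of $y_A$.

For $1\le|A|\le k+1$, the measure $P(\delta_A=1,\,y_A\in\cdot\,)$ is determined by the law of $O$. It has the positive density $c_A\prod_{t\in A}\pi_t$ with respect to $P_A$. Hence, with $a_t=\pi_t/\pi_t'$ and $\beta_A=c_A/c_A'$,
\begin{equation}\label{s:tilt}
dP_A'=\beta_A\prod_{t\in A}a_t(y_t)\,dP_A .
\end{equation}
Since $\beta_{\{t\}}=1$, we have $Ea_t=1$. Let $1\le|B|\le k$ and $t\notin B$. Integrate $y_t$ out of (\ref{s:tilt}) for $A=B\cup\{t\}$ and compare with (\ref{s:tilt}) for $B$. This gives $\beta_{B\cup\{t\}}E(a_t\mid y_B)=\beta_B$. Taking expectations shows that $\beta_{B\cup\{t\}}=\beta_B$. Thus every $\beta_A$ equals one, and
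\begin{equation}\label{s:ce}
E(a_t\mid y_B)=1\qquad(|B|\le k,\ t\notin B).
\end{equation}

Consider a monomial $\prod_{t\in A}y_t^{j_t}$ with $j_t\ge1$ and $\sum_tj_t\le k$. For $t\in A$ and any integrable function $G$ of $y_{A\setminus\{t\}}$, we claim that
\begin{equation}\label{s:remove}
E(a_ty_t^{j_t}G)=E(y_t^{j_t}G).
\end{equation}
Indeed, $y_t^{j_t}=(x-\sum_{s\ne t}y_s)^{j_t}$ is a sum of bounded terms, each involving at most $j_t$ details and not involving $y_t$. Each term multiplied by $G$ involves at most $j_t+|A|-1\le k$ details, so (\ref{s:ce}) applies to it.

By (\ref{s:tilt}), $E'\prod_Ay_t^{j_t}=E\prod_Aa_ty_t^{j_t}$. Use (\ref{s:remove}) to remove the factors $a_t$ one at a time. The remaining product is always integrable, because $y$ is bounded and the product of the remaining $a_s$ has mean one. Hence $E'\prod_Ay_t^{j_t}=E\prod_Ay_t^{j_t}$.

If $k=T-1$, take $B=\{1,\ldots,T\}\setminus\{t\}$ in (\ref{s:ce}). As $y_t$ is a function of $y_B$, we get $a_t=1$ almost surely. Then (\ref{s:tilt}) with $A=\{1,\ldots,T\}$ shows that the laws of $y$ coincide.

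\paragraph{Part (ii).}
Sufficiency follows from (i). For necessity, let $x=1$ and fix $u\ge0$ and $e>0$ with $u+(k+1)e\le1$ and $(k+1)e<1$. Choose $u_0\in[0,1-u-(k+1)e]$ outside $\{u+je:0\le j\le k+1\}$. One may take $u_0=0$ if $u>0$, and a small positive $u_0$ otherwise.

Under $P$, let $\xi_1,\ldots,\xi_{k+1}$ be independent fair bits with sum $D$, and let $L$ be independent of them and uniform on $\{1,2\}$. Set
\[
y_L=u+eD,\qquad y_{3-L}=u_0,\qquad
y_{2+j}=e(1-\xi_j)+\frac{1-u-u_0-(k+1)e}{k+1}\quad(1\le j\le k+1),
\]
and let any remaining details be zero. The details are nonnegative and sum to one. Define
\[
a_1(u+je)=1+\tfrac12(-1)^j,\qquad a_2(u+je)=1-\tfrac12(-1)^j\qquad(0\le j\le k+1).
\]
Let $a_1=a_2=1$ at all other arguments, and $a_t=1$ for $t\ge3$. Then
\[
a_1(y_1)a_2(y_2)=1+\tfrac12(-1)^{L+1+D},
\]
so $dP'=a_1a_2\,dP$ defines a second law of $y$.

We check that $E(a_1a_2\mid y_A)=\prod_{t\in A}a_t$ for $|A|\le k+1$. This is clear if $A$ contains both 1 and 2. If it contains neither, the conditional mean is one because $L$ is independent of the bits. Suppose that $A$ contains 1 but not 2; the remaining case is symmetric. Then $y_1$ reveals $L$. On $\{L=1\}$ we have $a_2=1$. On $\{L=2\}$, $y_A$ reveals at most $k$ bits, so $(-1)^D$ has conditional mean zero and $a_2$ has conditional mean one. Thus $dP_A'=\prod_{t\in A}a_t\,dP_A$ for $|A|\le k+1$.

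Generate the responses as in Example \ref{ex:main}, with $J$ uniform on the sets of size $k+1$. Take $q_t=1/2$ under $P$ and $q_t'=1/(2a_t)\in[1/3,1]$ under $P'$. Both laws belong to $\mathcal M_k$. The measures $P(\delta_A=1,\,y_A\in\cdot\,)$ agree under the two laws for $|A|\le k+1$ and vanish for larger $A$. By inclusion--exclusion,
\[
P(\text{exactly $B$ is reported},\,y_B\in\cdot\,)=\sum_{A\supset B}(-1)^{|A\setminus B|}P(\delta_A=1,\,y_B\in\cdot\,),
\]
so the laws of $O$ agree. On the other hand,
\[
E'\varphi(r_1)-E\varphi(r_1)=\tfrac14E\{(-1)^D\varphi(u+eD)\}
=2^{-k-3}\sum_{j=0}^{k+1}(-1)^j\binom{k+1}{j}\varphi(u+je).
\]
Identification forces all these differences of order $k+1$ to vanish. Hence $\varphi$ agrees with a polynomial of degree at most $k$ on every sufficiently fine dyadic grid of $[0,1]$. The grids are nested, so these polynomials coincide. Continuity completes the proof.

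\section{Proof of Lemma \ref{lem:dr} and Theorem \ref{th:rate}}

Define
\[
\xi_s=\delta_s(\delta_th^0-c_{st}),\qquad
\zeta=\delta_t\Big(r_t-R_t+\sum_{s\ne t}\delta_sf_s^0\Big).
\]
Rearranging (\ref{eq:psi}) gives
\begin{align}
\psi(\theta^0,\eta)-r_t&=(\delta_th^0-1)(r_t-b)+\sum_{s\ne t}\xi_sr_sg_s+\sum_{s\ne t}\lambda_s\xi_s\tilde g_s,\label{s:one}\\
\psi(\theta,\eta^0)-r_t&=(R_t-r_t)+\zeta h-\sum_{s\ne t}\delta_sf_s^0\gamma_s .\label{s:two}
\end{align}
By Assumption \ref{as:resp}, $\delta_th^0-1$ and $\xi_s$ have mean zero given $(x,y)$. By Assumption \ref{as:resp} and (\ref{eq:add}),
\[
E(\zeta\mid x,y)=\pi_t(r_t-R_t)+\sum_{s\ne t}c_{st}\pi_s\pi_t\frac{r_s-R_s}{c_{st}\pi_s}=\pi_t\sum_{s=1}^T(r_s-R_s)=0 .
\]
Finally, $E(\delta_sf_s^0\mid x)=E(r_s-R_s\mid x)/c_{st}=0$. This proves Lemma \ref{lem:dr}. It also shows that every term on the right of (\ref{s:one}) and (\ref{s:two}) has mean zero given $x$.

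Below, $C$ denotes universal constants. We use the inequality of \citet{mcd1989}: if changing the $i$th of several independent inputs changes $Z$ by at most $2B_i$, then
\begin{equation}\label{s:mcd}
P(Z>EZ+u)\le\exp\Big\{-u^2\Big/\Big(2\sum_iB_i^2\Big)\Big\}\qquad(u>0).
\end{equation}
We also use a standard maximal inequality.

\begin{lemma}\label{lem:max}
Let the pairs $(U_i,v_i)$ be independent, with $|U_i|\le B_i$, and put
\[
Z=\sup_{g\in\G}\Big|\sum_i[U_ig(v_i)-E\{U_ig(v_i)\}]\Big| .
\]
Then $EZ\le C(\sum_iEU_i^2)^{1/2}$. If $Z_1,\ldots,Z_T$ are of this form with common bounds $B_i$, then $E\max_sZ_s\le C\{\log(2T)\sum_iB_i^2\}^{1/2}$.
\end{lemma}

To prove the lemma, note that by linearity and dominated convergence the supremum may be restricted to the indicators $1(v\ge u)$ with rational $u$. These form a Vapnik--Chervonenkis (VC) class. Its $\epsilon$-covering numbers in $L^2$ of any probability measure are at most $(C/\epsilon)^C$ \citep[Theorem 2.6.4]{vw1996}. Symmetrize with random signs and condition on the pairs. Dudley's entropy bound \citep[Corollary 2.2.8]{vw1996}, with the measure that gives $v_i$ mass proportional to $U_i^2$, bounds the conditional expectation by $C(\sum_iU_i^2)^{1/2}$. Jensen's inequality gives the first claim. The second follows from the first by (\ref{s:mcd}), a union bound and integration of the tail.

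We now prove Theorem \ref{th:rate}. Condition on $\mathcal X$, write $W_i=w_ix_i$, and define
\[
Z^+=\sup_{\eta\in H}\Big|\sum_SW_i\{\psi_i(\theta^0,\eta)-r_{it}\}\Big|,\qquad
Z^-=\sup_{\theta\in\Theta}\Big|\sum_SW_i\{\psi_i(\theta,\eta^0)-r_{it}\}\Big| .
\]
Since $\theta^0\in\Theta$ and $\eta^0\in H$,
\[
\min_\theta\sum_SW_i\psi_i(\theta,\eta^0)\le\widehat Y_t\le\max_\eta\sum_SW_i\psi_i(\theta^0,\eta).
\]
Therefore $-Z^-\le\widehat Y_t-\widehat Y_t^{\HT}\le Z^+$.

In (\ref{s:one}) we have $|\delta_th^0-1|\le M$ and $|\xi_s|\le M$. By the first part of Lemma \ref{lem:max}, the first term contributes at most $CKM\sigma$ to $EZ^+$. The second contributes at most
\[
CKM\sum_{s\ne t}\Big\{\sum_SW_i^2E(r_{is}^2\mid x_i)\Big\}^{1/2}\le CKM\Lambda .
\]
Since $\sum_s\lambda_s\le K$, the second part of the lemma bounds the contribution of the third term by $CKM\sigma\{\log(2T)\}^{1/2}$.

In (\ref{s:two}) we have $|\zeta|\le1+M\sum_s|r_s-R_s|\le3M$ and $E\{(\delta_sf_s^0)^2\mid x\}\le M^2E(r_s^2\mid x)$. The three terms therefore contribute at most $\sigma$, $CKM\sigma$ and $CKM\Lambda$ to $EZ^-$. As $M\le K$,
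\[
EZ^\pm\le CK^2\big[\Lambda+\sigma\{\log(2T)\}^{1/2}\big].
\]

On $\Theta\times H$ we have $\sum_s|f_s|\le2K$. Since $K\ge2$,
\begin{equation}\label{s:env}
|\psi|\le K+K(1+K)+4K^2\le6K^2 .
\end{equation}
Thus (\ref{s:mcd}) applies to $Z^\pm$ with $B_i=7K^2W_i$. A union bound over the two signs and the $T$ targets gives (\ref{eq:rate}). The inequality $\Lambda\le T^{1/2}\sigma$ follows from the Cauchy--Schwarz inequality and $\sum_sy_s^2\le x^2$.

\section{Proof of Theorem \ref{th:clt}}

Write $W=wx$, $\mu=\mu_t$, $V_0=\var(wy_t)$ and $n'=n-m$. Let $\Psi(\theta,\eta)=E\{W\psi(\theta,\eta)\}$, let $\Psi_m$ be the corresponding average over the first $m$ units, and put $\mathbb G_m=m^{1/2}(\Psi_m-\Psi)$. Constants may now depend on $T$ and $K$. Lemma \ref{lem:dr} and the saddle point property give, for all $(\theta,\eta)\in\Theta\times H$,
\begin{equation}\label{s:saddle}
\Psi(\theta^0,\eta)=\mu=\Psi(\theta,\eta^0),\qquad
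\Psi_m(\widehat\theta,\eta)\le\Psi_m(\widehat\theta,\widehat\eta)\le\Psi_m(\theta,\widehat\eta).
\end{equation}

\paragraph{Step 1: compactness and equicontinuity.}
Let $d\nu=W^2dP$, a finite measure equivalent to $P$. Measure distances $d$ in $\Theta$ and in $H$ by summing the $L^2(\nu)$ distances of the components. The symmetric convex hull of a VC class of indicators is totally bounded in $L^2(\nu)$ \citep[Theorem 2.6.9]{vw1996}. Hence the closures $\overline\Theta$ and $\overline H$ are compact. All components are uniformly bounded, so $(\theta,\eta)\mapsto W\psi(\theta,\eta)$ is Lipschitz from $\overline\Theta\times\overline H$ into $L^2(P)$. In particular, $\Psi$ is Lipschitz, and the equalities in (\ref{s:saddle}) extend to the closures.

Expanding (\ref{eq:psi}) writes $W\psi$ as a sum of a fixed number of terms. Each is a fixed square-integrable variable times a pointwise limit of symmetric convex combinations of orthant indicators in $(v_t,v_s)$. A VC class of indicators multiplied by a square-integrable function is Donsker. The Donsker property is preserved by symmetric convex hulls, dominated pointwise limits and finite sums \citep[Theorems 2.6.8, 2.10.2 and 2.10.3, and Example 2.10.7]{vw1996}. Hence $\epsilon_m=\sup_{\Theta\times H}|\Psi_m-\Psi|=o_p(1)$, and $\mathbb G_m$ is asymptotically uniformly equicontinuous with respect to $d$.

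\paragraph{Step 2: the bias is negligible.}
Define the compact sets
\[
\Theta^*=\Big\{\theta\in\overline\Theta:\sup_{\eta\in H}\Psi(\theta,\eta)\le\mu\Big\},\qquad
H^*=\Big\{\eta\in\overline H:\inf_{\theta\in\Theta}\Psi(\theta,\eta)\ge\mu\Big\}.
\]
They contain $\theta^0$ and $\eta^0$. By (\ref{s:saddle}),
\[
\sup_\eta\Psi(\widehat\theta,\eta)\le\Psi_m(\widehat\theta,\widehat\eta)+\epsilon_m\le\Psi_m(\theta^0,\widehat\eta)+\epsilon_m\le\mu+2\epsilon_m .
\]
For $\epsilon>0$, the continuous function $\sup_\eta\Psi(\cdot,\eta)-\mu$ is bounded below by a positive constant on the compact set $\{\theta\in\overline\Theta:d(\theta,\Theta^*)\ge\epsilon\}$. Therefore $d(\widehat\theta,\Theta^*)=o_p(1)$. Symmetrically, $d(\widehat\eta,H^*)=o_p(1)$.

Take $\theta'\in\Theta$ within $1/m$ of a point of $\Theta^*$ nearest to $\widehat\theta$. Then $d(\theta',\widehat\theta)=o_p(1)$ and $\Psi(\theta',\widehat\eta)\le\mu+C/m$. The inequality $\Psi_m(\widehat\theta,\widehat\eta)\le\Psi_m(\theta',\widehat\eta)$ and equicontinuity give
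\[
\Psi(\widehat\theta,\widehat\eta)\le\Psi(\theta',\widehat\eta)+m^{-1/2}\{\mathbb G_m(\theta',\widehat\eta)-\mathbb G_m(\widehat\theta,\widehat\eta)\}\le\mu+o_p(m^{-1/2}).
\]
The same argument with $\eta'\in H$ near $H^*$ gives the reverse inequality. Hence
\begin{equation}\label{s:bias}
\Psi(\widehat\theta,\widehat\eta)=\mu+o_p(n^{-1/2}).
\end{equation}

\paragraph{Step 3: the variance does not degenerate.}
Fix $(\theta^*,\eta^*)\in\Theta^*\times H^*$. We show that
\begin{equation}\label{s:unb}
E\{\psi(\theta^*,\eta^*)\mid x,y_t\}=r_t .
\end{equation}
The affine function $\Psi(\theta^*,\cdot)$ attains its maximum over $H$ at $\eta^0$. Because $\eta^0\pm\eta/2\in H$ for all $\eta\in H$, its linear part vanishes:
\[
E\Big[W\Big\{b(1-\delta_th^*)+\sum_{s\ne t}\delta_s(\delta_th^*-\gamma_s^*)f_s\Big\}\Big]=0\qquad(\eta\in H).
\]
Let $b$, and then a single $f_s$, run through the orthant indicators, with the other components zero. Orthants determine finite signed measures, so
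\[
E(\pi_th^*\mid x)=1,\qquad c_{st}E(\pi_th^*\mid x,y_s)=\gamma_s^* .
\]
Averaging the second equation given $x$ yields $\gamma_s^*=c_{st}$.

Likewise, the linear part of $\Psi(\cdot,\eta^*)$ vanishes. Put $\zeta^*=\delta_t(r_t-b^*+\sum_{s\ne t}\delta_sf_s^*)$. Varying $h$ gives $E(\zeta^*\mid x,y_t)=0$. Dividing by $\pi_t$, this reads
\[
r_t-b^*+\sum_{s\ne t}c_{st}E(\pi_sf_s^*\mid x,y_t)=0 .
\]
Since $\psi(\theta^*,\eta^*)=b^*+h^*\zeta^*-\sum_{s\ne t}c_{st}\delta_sf_s^*$, equation (\ref{s:unb}) follows.

By (\ref{s:unb}), $W\psi(\theta^*,\eta^*)$ has variance at least $V_0$, and its covariance with $wy_t$ equals $V_0$. For $i>m$, let $V_m$ and $C_m$ be the variance of $\tilde y_i$ and its covariance with $w_iy_{it}$, given the first $m$ units. Steps 1 and 2 imply
\begin{equation}\label{s:var}
V_m\ge V_0-o_p(1),\qquad C_m=V_0+o_p(1).
\end{equation}

\paragraph{Step 4: part (i).}
Given the first $m$ units, the $\tilde y_i$ are independent and identically distributed with mean $\Psi(\widehat\theta,\widehat\eta)$. By (\ref{s:env}), $|\tilde y_i|\le6K^2W_i$, so their squares are uniformly integrable over all values of $(\widehat\theta,\widehat\eta)$. It follows that $V_m$ is bounded, that $\widehat V-V_m=o_p(1)$, and that the conditional Lindeberg condition holds. Part (i) follows from the Lindeberg theorem, (\ref{s:bias}) and (\ref{s:var}).

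\paragraph{Step 5: part (ii).}
By exchangeability, label the sampled units $1,\ldots,n$. The studentized error of $\widehat\mu_t$ for $Y_t/N$ equals $A_n+D_n+o_p(1)$, where
\begin{align*}
A_n&=(n'/V_m)^{1/2}\Big\{\widehat\mu_t-\Psi(\widehat\theta,\widehat\eta)-\frac1N\sum_{i=m+1}^N(y_{it}-\mu)\Big\},\\
D_n&=-(n'/V_m)^{1/2}\,\frac1N\sum_{i=1}^m(y_{it}-\mu).
\end{align*}
Given the first $m$ units, $D_n$ is fixed, and $A_n$ is a sum of independent centered terms satisfying the Lindeberg condition. By (\ref{s:var}), its conditional variance is
\[
\tau_n^2=1-\frac{n'}{V_m}\Big\{\frac{2C_m}N-\frac{(N-m)V_0}{N^2}\Big\}\le1+o_p(1).
\]
Every subsequence therefore has a further subsequence along which the studentized error converges in law to $\tau Z+D$. Here $Z$ is standard normal and independent of $(\tau,D)$, and $0\le\tau\le1$. By (\ref{s:var}) and Fatou's lemma, $ED^2\le\lim n'm/N^2=p(1-p)\rho^2$.

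The function $F(u)=P(|Z+u|\ge z)$ is even, with $F(0)=\alpha$ and $|F''|\le2(2\pi e)^{-1/2}<1/2$. For $|u|<z$ and fixed $\tau\le1$, we thus have $P(|\tau Z+u|\ge z)\le F(u)\le\alpha+u^2/4$. For $|u|\ge z$, this probability is at most $1\le u^2/z^2$. Hence
\[
P(|\tau Z+D|\ge z)\le\alpha+ED^2/\min(4,z^2),
\]
and the portmanteau theorem completes the proof.

\section{Proof of Theorem \ref{th:lower}}

\paragraph{Part (i).}
Let $P_y$ be the law of $y$. Let $Q_0$ be the subprobability law of $y$ on the event that all details are reported, and $Q_t$ its subprobability law on the event that only detail $t$ is missing. These measures are determined by the law of $O$, because a single missing detail can be deduced. We have $dQ_0=\prod_t\pi_t\,dP_y$ and $dQ_t/dQ_0=(1-\pi_t)/\pi_t$. Hence
\[
dP_y=\prod_{t=1}^T(1+dQ_t/dQ_0)\,dQ_0 .
\]

\paragraph{A common construction.}
In (ii) and (iii) we specify the first $j$ details and their response probabilities, which we call the core. The core takes finitely many values. Its sum $\Sigma$ converges uniformly to a constant $\Sigma_0<1$ as a parameter $\epsilon$ tends to zero. Let the other $T-j\ge2$ details be $(1-\Sigma)U$, where $U$ is uniform on the probability simplex and independent of the core. Report each of them independently with probability $1/2$.

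Every nonempty proper subvector $U_B$ has a Lebesgue density. By continuity of dilation in $L^1$, for each core value the law of $(1-\Sigma)U_B$ converges in total variation to that of $(1-\Sigma_0)U_B$. Consider the law of $O$ restricted to the event that at least one added detail is missing. It is within $o(1)$ of the product of the observed core law and a fixed measure. The complementary event has probability $2^{j-T}$. Two cores with the same observed law therefore give laws of $O$ within $2^{j-T}+o(1)$ in total variation. For $j\le3$ and small $\epsilon$, this is at most $2^{4-T}$.

\paragraph{Part (ii).}
Take $j=1$ and $y_1\in\{0,\epsilon\}$. Under the first law, these values have probabilities $(1/3,2/3)$ and response probabilities $(1/2,1/4)$. Under the second, they have probabilities $(2/3,1/3)$ and response probabilities $(1/4,1/2)$. Under both laws, each value occurs and is reported with probability $1/6$, so the observed core laws agree. Assumption \ref{as:bv} holds with $M=6$, because $c_{st}=1$, the $R_s$ are constants summing to one, and $1/\pi_1$ equals $2+2\cdot1(y_1\ge\epsilon)$ or $4-2\cdot1(y_1\ge\epsilon)$.

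\paragraph{Part (iii).}
Take $j=3$. For $\omega=(\omega_0,\omega_1,\omega_2)\in\{-1,1\}^3$, set
\[
y_1=\frac{1+\omega_0}4,\qquad y_2=\frac{1-\omega_0}4,\qquad y_3=\epsilon(3+2\omega_1+\omega_2).
\]
Then $y_3$ determines $(\omega_1,\omega_2)$. Let $\kappa(1)=-1/3$ and $\kappa(-1)=1$, and put
\[
D_\pm(\omega)=1\pm\tfrac12\omega_0\kappa(\omega_1)\kappa(\omega_2)\in[1/2,3/2].
\]
Under $P_\pm$, give $\omega$ probability $D_\pm(\omega)/8$ and let
\[
\pi_1=\frac{2+\omega_1}4,\qquad\pi_2=\frac{2+\omega_2}4,\qquad\pi_3=\frac1{4D_\pm(\omega)} .
\]
All three lie in $[1/6,3/4]$. The first two depend only on $y_3$, and the third only on $(y_1,y_3)$.

On $\{\delta_3=1\}$, each $\omega$ has mass $1/32$ under both laws. On $\{\delta_3=0\}$, the masses differ by $\omega_0\kappa(\omega_1)\kappa(\omega_2)/8$, and $(\omega_1,\omega_2)$ is unobserved. If $\delta_1=1$, the difference vanishes on summing over $\omega_1$, because $\sum_{\omega_1}\kappa(\omega_1)(2+\omega_1)=0$. The case $\delta_2=1$ is the same. If $\delta_1=\delta_2=0$, then $\omega_0$ is also unobserved, and the difference vanishes on summing over $\omega_0$. Thus the observed core laws agree, whereas
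\[
E_+y_1-E_-y_1=\frac18\cdot\frac12\,\{\kappa(1)+\kappa(-1)\}^2=\frac1{36}.
\]

Finally, for $n\le2^{T-5}$, the laws of $n$ independent records in either pair are within $n2^{4-T}\le1/2$ in total variation. The two error probabilities of any test between them sum to at least $1/2$. Applying this to the test that selects the parameter value nearer to a given estimator proves the last claim.

\end{document}
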